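\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Homc}{\underline{\operatorname{Hom}}}
\newcommand{\SBim}{\mathbb{S}\mathrm{Bim}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HHH}{\operatorname{HHH}}
\newcommand{\FT}{\operatorname{FT}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\inv}{^{-1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

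\title{Serre duality for Soergel bimodules via the half twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Gorsky, Hogancamp, Mellit
and Nakagane that the inverse full twist is a Serre functor for complexes of
type A Soergel bimodules. The duality is given by composing morphisms from the
half twist to its inverse, and the proof works over any commutative ring.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Soergel bimodules for the symmetric group $S_n$ form a monoidal category
$\SBim_n$ which lifts the Hecke algebra. Rouquier \cite{Ro} attached to each
braid on $n$ strands an invertible object of the bounded homotopy category
$\KC:=\KC^b(\SBim_n)$. Applying Hochschild cohomology to this object produces
the Khovanov-Rozansky homology $\HHH$ of the braid closure \cite{Kh,KR}.

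The full twist $\FT=\FT_n$ has a special place among these objects. On the
principal block of category $\mathcal O$, the full twist braid describes the
Serre functor \cite{BBM,MS}. Gorsky, Hogancamp, Mellit and Nakagane proved the
analogous statement for bimodules. To state it, let $\kk$ be a commutative ring
and $R=\kk[x_1,\ldots,x_n]$. We write $\Homc(A,B)$ for the complex of bimodule
maps of all degrees, and $C^\vee$ for the termwise graded dual of a complex $C$
of $R$-modules.

\begin{theorem}[{\cite[Theorem 1.1]{GHMN}}]\label{thm:serre}
There are homotopy equivalences
\[
\Homc(A,B)\simeq \Homc(\FT\otimes B,A)^\vee\simeq \Homc(B,\FT\inv\otimes A)^\vee,
\]
natural in $A,B\in\KC$. Here the three Hom complexes may all be regarded as
complexes of left $R$-modules, or all as complexes of right $R$-modules.
\end{theorem}

The purpose of this paper is to give a simpler proof. It occupies
\S\ref{sec:lemmas}, \S\ref{subsec:half} and \S\ref{subsec:full}. We quote two
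results: Rouquier's braid relations, which are already needed to define $\FT$,
and the classical fact that $R$ is a Frobenius algebra over the symmetric
polynomials.

\subsection{A reformulation with the half twist}

Let $\HT$ be the Rouquier complex of the half twist, so that
$\FT=\HT\otimes\HT$. Theorem \ref{thm:serre} is a formal consequence of the
following statement, in which $R$ acts on the left.

\begin{theorem}\label{thm:half}
There is a homotopy equivalence $\tau\colon\Homc(\HT,\HT\inv)\to R$. For each
$Y\in\KC$, the pairing $(g,f)\mapsto\tau(g\circ f)$ induces a homotopy
equivalence
\[
\theta_Y\colon \Homc(\HT,Y)\longrightarrow \Homc(Y,\HT\inv)^\vee .
\]
\end{theorem}

The advantage of this form is that it can be checked on the positive
permutation braids, which generate $\KC$, and that the check is immediate. For
$Y=\HT$ the map $\theta_Y$ is the dual of $\tau$. For every other permutation
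braid, its source and target are both contractible.

\subsection{Earlier proofs}

The proof in \cite{GHMN} removes one strand at a time. It constructs partial
trace functors and two semi-orthogonal decompositions of $\KC$, proves a
relative duality for the Jucys-Murphy braid, and concludes by induction on $n$,
using the freeness of Hochschild cohomology to pass to Hom complexes.

Ho and Li \cite{HL} found a shorter argument, valid for Weyl groups in
characteristic zero. It takes place among graded sheaves on $B\backslash G/B$,
and so depends on the equivalence of that category with $\KC$ and on the gluing
triangles of the Bruhat stratification. Sandvik \cite{Sa} carried the argument
over to all finite Coxeter groups. In place of sheaves he uses the recollement
of Achar, Riche and Vay \cite{ARV}, which is built on the double leaves basis.

These three proofs have a common plan. One decomposes an arbitrary complex
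using an adjoint to the inclusion of a parabolic subcategory, determines the
kernels of the left and right adjoints, and shows that a twist carries one
kernel onto the other. We need none of these steps, since the duality map is
written down at the outset and only has to be tested on generators. The theory
which supports those steps disappears with them: we use no recollement, no
basis or freeness theorem for Hom spaces, and no classification of
indecomposable bimodules.

\begin{remark}
Several ingredients are taken from earlier work. Passing through the half twist
is K\'alm\'an's idea for the Hecke algebra \cite{Ka}, and it also underlies
\cite{BBM}. Ho and Li, whose proof is the closest to ours, use as we do that
the positive and the negative permutation braids shorter than the half twist
span the same subcategory, and that it contains the cone of a map
$\HT\to\HT\inv$. The two lemmas of \S\ref{sec:lemmas} are known, and we prove
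them from the definitions. Finally, Theorem \ref{thm:half} is an $R$-linear
instance of the principle that mutation through a full exceptional collection
computes the Serre functor \cite{Bo,BK}, although we do not use that theory.
\end{remark}

\subsection{Khovanov-Rozansky homology}

Setting $A=R$ recovers the relation between the two extreme Hochschild degrees.

\begin{corollary}[{\cite[Theorems 1.5 and 1.9]{GHMN}}]\label{cor:top}
We have $\HH^0(X)\simeq\HH_0(\FT\otimes X)$, naturally in $X\in\KC$.
Consequently $\HHH^0(\beta)\cong\HHH^n(\beta\otimes\FT)(-2n)$ for every braid
$\beta$ on $n$ strands.
\end{corollary}

The relative duality, which is the starting point in \cite{GHMN}, becomes a
corollary as well; see \S\ref{subsec:relative}.

\subsection{Remark on coefficients and other types}

In \cite{GHMN} the ring $\kk$ is a field of characteristic different from $2$,
and the result is predicted to hold over $\Z$. Sandvik allows noetherian
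domains of finite global dimension. Our argument needs no hypothesis on $\kk$.
It uses type A only in Lemma \ref{lem:vanish}, and in Appendix \ref{app} we
prove that lemma for the reflection representation of any finite Coxeter group.

\section{The Hecke algebra picture}

This section recalls K\'alm\'an's argument \cite{Ka} as motivation; nothing
later depends on it. The Hecke algebra has a positive standard basis $\{H_w\}$
and a negative one $\{H_{w\inv}\inv\}$. Denote the corresponding coordinate
functions by $\phi_w$ and $\psi_w$, and let $w_0$ be the longest permutation.
Since $H_{w\inv}\inv H_{w_0}=H_{ww_0}$, we have
$\psi_w(x)=\phi_{ww_0}(xH_{w_0})$. Since the two bases differ by a matrix which
is unitriangular with respect to length, $\phi_{w_0}=\psi_{w_0}$. Therefore
\[
\psi_1(x)=\phi_{w_0}(xH_{w_0})=\psi_{w_0}(xH_{w_0})=\phi_1(xH_{w_0}^2).
\]
The functors $\Homc(\HT,-)$ and $\Homc(-,\HT\inv)^\vee$ lift $\phi_{w_0}$ and
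$\psi_{w_0}$, and Theorem \ref{thm:half} lifts the middle equality.

\section{Background}\label{sec:background}

\subsection{Soergel bimodules}

We grade $R$ by $\deg x_i=2$, and write $(1)$ for the shift which lowers
degrees by one. From now on, tensor products over $R$ are written by
juxtaposition. For a simple reflection $s=s_i=(i,i+1)$, let
$B_s=R\otimes_{R^s}R(1)$. A product of $m$ such bimodules is a
\emph{Bott-Samelson bimodule of length $m$}. The objects of $\SBim_n$ are the
direct summands of finite sums of shifted Bott-Samelson bimodules. Because
$R=R^s\oplus R^sx_i$, they are finitely generated and projective on each side.

The complex $\Homc(X,Y)$ carries a left and a right action of $R$.
\emph{We use the left action unless we say otherwise.} For a bimodule $M$, put
$\HH^0(M)=\Homc(R,M)$, and let $\HH_0(M)$ be the largest quotient of $M$ on
which the two actions agree. Both functors are applied termwise to complexes.
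By definition, $\Homc(X,R)=\HH_0(X)^\vee$.

The \emph{span} $\ip{X_i}$ of a family of objects of $\KC$ is the smallest
strictly full triangulated subcategory which contains them and is closed under
grading shifts and direct summands. A bounded complex lies in the span of its
terms.

\subsection{Duals}\label{subsec:duals}

Let $\Lambda=R^{S_n}$ and $N=\ell(w_0)$. It is classical that $R$ is free of
finite rank over $\Lambda$ and that $\Homc_\Lambda(R,\Lambda)\cong R(2N)$ as a
graded $R$-module, with generator the divided difference operator
$\partial_{w_0}$. This holds over $\Z$ \cite{De}, hence over $\kk$. So for every
graded $R$-module $M$ there is a natural isomorphism
\begin{equation}\label{eq:frob}
M^\vee\cong\Homc_\Lambda(M,\Lambda)(-2N).
\end{equation}
The two actions of $\Lambda$ agree on Soergel bimodules and on their Hom
complexes. For these, \eqref{eq:frob} shows that \emph{the duals over the left
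and the right action of $R$ are naturally isomorphic}.

For a Soergel bimodule $M$, write $M^*$ for this common dual, with the bimodule
structure $(a\varphi b)(m)=\varphi(bma)$. One has $B_s^*\cong B_s$ and
$(M_1M_2)^*\cong M_2^*M_1^*$, so $(-)^*$ preserves $\SBim_n$ and $\KC$. The
tensor-hom adjunction gives natural isomorphisms of complexes of left
$R$-modules
\begin{equation}\label{eq:adj}
\Homc(XA,Y)\cong\Homc(X,YA^*),\qquad \Homc(XA^*,Y)\cong\Homc(X,YA).
\end{equation}

\subsection{Rouquier complexes}

For $s=s_i$, consider the complexes
\[
F_s=[\,B_s\to R(1)\,],\qquad F_s\inv=[\,R(-1)\to B_s\,]
\]
with $B_s$ in cohomological degree zero. The differentials are
$a\otimes b\mapsto ab$ and $1\mapsto x_i\otimes1-1\otimes x_{i+1}$.

\begin{theorem}[\cite{Ro}; see \cite{EK,Kr} for integer coefficients]
Up to homotopy equivalence, the complexes $F_s$ satisfy the braid relations,
and $F_sF_s\inv\simeq R\simeq F_s\inv F_s$.
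\end{theorem}

Thus every braid has a \emph{Rouquier complex} $F$. As $F$ is invertible, the
map $f\mapsto f\otimes\Id_F$ is a natural homotopy equivalence of complexes of
left $R$-modules
\begin{equation}\label{eq:inv}
\Homc(X,Y)\simeq\Homc(XF,YF).
\end{equation}
In the same way, $\Homc(X,Y)\simeq\Homc(FX,FY)$ for the right actions.

For $w\in S_n$, let $F_w$ be the product of the $F_s$ along a reduced word, and
let $F_w\inv$ be its inverse. Then $F_uF_v\simeq F_{uv}$ whenever
$\ell(uv)=\ell(u)+\ell(v)$. In particular, the half twist $\HT:=F_{w_0}$
satisfies
\begin{equation}\label{eq:factor}
F_{w_0w\inv}F_w\simeq\HT\simeq F_wF_{w\inv w_0}\qquad\text{for all }w\in S_n.
\end{equation}

\section{Permutation braids}\label{sec:lemmas}

Let $\KC_m$ be the span of the Bott-Samelson bimodules of length at most $m$.
Our first lemma is a form of the standard generation statement; compare
\cite[Lemma 6.9]{ARV}.

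\begin{lemma}\label{lem:span}
We have $\KC_m=\ip{F_w:\ell(w)\le m}=\ip{F_w\inv:\ell(w)\le m}$. In particular,
the complexes $F_w$ span $\KC$.
\end{lemma}

\begin{proof}
If $\ell(w)\le m$, then all terms of $F_w^{\pm1}$ lie in $\KC_m$. The opposite
inclusions follow by induction on $m$ once we know that
\begin{equation}\label{eq:step}
F_wB_s\in\ip{F_w,F_{ws}},\qquad F_w\inv B_s\in\ip{F_w\inv,F_{sw}\inv}.
\end{equation}

The complex $F_sB_s$ is the map
$R\otimes_{R^s}R\otimes_{R^s}R(2)\to R\otimes_{R^s}R(2)$ which multiplies the
first two factors. Split the middle factor as $R^s\oplus R^sx_i$, where
$s=s_i$. The first summand maps isomorphically onto the target. Cancelling it
gives $F_sB_s\simeq B_s(-1)$, and hence also $F_s\inv B_s\simeq B_s(1)$.

So the first claim of \eqref{eq:step} is unchanged when $w$ is replaced by
$ws$, and we may assume $\ell(ws)>\ell(w)$. In the second we may likewise
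assume $\ell(sw)>\ell(w)$. The definitions of $F_s^{\pm1}$ then give the
respective distinguished triangles
\[
F_{ws}\to F_wB_s\to F_w(1)\to,\qquad\quad
F_w\inv(-1)\to F_w\inv B_s\to F_{sw}\inv\to .\qedhere
\]
\end{proof}

The second lemma is the easiest case of the Markov move of \cite{Kh}. It is
also used in \cite{GHMN}.

\begin{lemma}\label{lem:vanish}
If $w\ne1$, then $\HH_0(F_w)\simeq0$, and therefore $\Homc(F_w,R)\simeq0$.
\end{lemma}

\begin{proof}
Take the least $m$ with $w\in S_m$, and put $s=s_{m-1}$. Then $w$ has a reduced
word containing $s$ exactly once, so $F_w\simeq F_uF_sF_v$ with
$u,v\in S_{m-1}$. For a bimodule $M$, let $\pi(M)$ be the cokernel of
$b\mapsto x_mb-bx_m$. Since $x_m$ commutes with all elements of $F_u$ and
$F_v$, we have $\pi(F_uF_sF_v)\cong F_u\,\pi(F_s)\,F_v$.

The left and right actions on $\pi(B_s)$ agree for $x_m$ and for $R^s$, hence
for all of $R$. So $1\otimes1$ generates $\pi(B_s)$ as a left module, and the
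differential $\pi(B_s)\to R(1)$ is an isomorphism. Thus $\pi(F_s)$ is
contractible. So are $\pi(F_w)$ and $\HH_0(F_w)=\HH_0(\pi(F_w))$.
\end{proof}

\section{Serre duality}

\subsection{The half twist}\label{subsec:half}

\begin{proof}[Proof of Theorem \ref{thm:half}]
For $w\neq w_0$, the equivalences \eqref{eq:inv} and \eqref{eq:factor} together
with Lemma \ref{lem:vanish} give
\begin{align*}
\Homc(\HT,F_w)&\simeq\Homc(F_{w_0w\inv},R)\simeq0,\\
\Homc(F_w\inv,\HT\inv)&\simeq\Homc(F_{w\inv w_0},R)\simeq0.
\end{align*}
By Lemma \ref{lem:span} it follows that
\begin{equation}\label{eq:short}
\Homc(\HT,Y)\simeq0\simeq\Homc(Y,\HT\inv)\qquad\text{for all }Y\in\KC_{N-1}.
\end{equation}

Fix a reduced word for $w_0$. Its reverse is also a reduced word for $w_0$, so
we may take $\HT^{\pm1}$ to be the product of the $F_s^{\pm1}$ along this one
word. The two complexes then have the same term $M$ in degree zero. All their
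other terms lie in $\KC_{N-1}$, in positive degrees for $\HT$ and in negative
degrees for $\HT\inv$. Hence $\Id_M$ defines chain maps $\HT\to M\to\HT\inv$
whose cones lie in $\KC_{N-1}$. Now \eqref{eq:short} and \eqref{eq:inv} provide
the equivalence $\tau$:
\[
\Homc(\HT,\HT\inv)\simeq\Homc(\HT,M)\simeq\Homc(\HT,\HT)\simeq R.
\]

The formula $\theta_Y(f)(g)=(-1)^{|f||g|}\tau(g\circ f)$ defines an $R$-linear
chain map. It is natural in $Y$ and compatible with shifts and cones. By Lemma
\ref{lem:span} and the five lemma, it suffices to show that $\theta_Y$ is a
homotopy equivalence for $Y=F_w$. If $w\ne w_0$, both sides are contractible by
\eqref{eq:short}. If $w=w_0$, precompose $\theta_{\HT}$ with the homotopy
equivalence $R\to\Homc(\HT,\HT)$, $1\mapsto\Id$. The composite sends $1$ to
$\tau$, so it is the homotopy equivalence $\tau^\vee$.
\end{proof}

\subsection{The full twist}\label{subsec:full}

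\begin{proof}[Proof of Theorem \ref{thm:serre}]
Put $Y=BA^*\HT$. By \eqref{eq:adj} and \eqref{eq:inv},
\begin{align*}
\Homc(A,B)&\cong\Homc(R,BA^*)\simeq\Homc(\HT,Y),\\
\Homc(B,\FT\inv A)&\cong\Homc(BA^*,\FT\inv)\simeq\Homc(Y,\HT\inv).
\end{align*}
So $\theta_Y$ is an equivalence, natural in $A$ and $B$,
\begin{equation}\label{eq:left}
\Homc(A,B)\simeq\Homc(B,\FT\inv A)^\vee\qquad\text{(left actions).}
\end{equation}

This is the duality; it remains to obtain its other forms. Exchanging the two
actions on all bimodules reverses tensor products and fixes each $F_s$, hence
fixes $\FT$. It turns \eqref{eq:left} into
\begin{equation}\label{eq:right}
\Homc(A,B)\simeq\Homc(B,A\FT\inv)^\vee\qquad\text{(right actions).}
\end{equation}
The left and right duals agree by \eqref{eq:frob}. Therefore \eqref{eq:left}
and \eqref{eq:right} give natural equivalences of complexes of $\kk$-modules
\[
\Homc(\FT X,B)\simeq\Homc(B,X)^\vee\simeq\Homc(X\FT,B).
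\]
By the Yoneda lemma, $\FT X\simeq X\FT$ naturally in $X$. We may thus place
$\FT^{\pm1}$ on either side of $A$ or $B$, and move it between the two
arguments of $\Homc$ by \eqref{eq:inv} or its version for right actions. This
transforms \eqref{eq:left} and \eqref{eq:right} into all the stated
equivalences.
\end{proof}

\begin{remark}
The natural equivalence $\FT X\simeq X\FT$ was proved in a stronger form by
Elias and Hogancamp \cite{EH}. Its connection with the Serre functor is in the
spirit of \cite[\S2.6]{BBM}.
\end{remark}

\subsection{Top and bottom Hochschild degrees}

\begin{proof}[Proof of Corollary \ref{cor:top}]
Theorem \ref{thm:serre} gives
\[
\HH^0(X)=\Homc(R,X)\simeq\Homc(\FT X,R)^\vee=\HH_0(\FT X)^{\vee\vee}.
\]
By Lemma \ref{lem:vanish}, each $\HH_0(F_w)$ is contractible or equal to $R$.
So the canonical map $\HH_0(Z)\to\HH_0(Z)^{\vee\vee}$ is a homotopy equivalence
for $Z=F_w$, and by Lemma \ref{lem:span} for all $Z\in\KC$. This proves the
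first claim. The Koszul resolution of $R$ shows that
$\HH_0(Z)\cong\HH^n(Z)(-2n)$, and the second claim follows on taking
cohomology.
\end{proof}

\subsection{The relative version}\label{subsec:relative}

Ho and Li \cite{HL} observed that relative duality follows formally from the
absolute one. In the present setting the deduction is again the Yoneda lemma.
Let $\SBim_{n-1,1}\subset\SBim_n$ be generated by the $B_s$ with
$s\ne s_{n-1}$, and let $\KC'$ be its bounded homotopy category. Write
$\pi^-(M)$ and $\pi^+(M)$ for the kernel and cokernel of $b\mapsto x_nb-bx_n$
on a bimodule $M$, and set $\CL_n=\FT_{n-1}\inv\FT_n$.

\begin{corollary}[{\cite[Theorem 1.7]{GHMN}}]
The functors $\pi^\pm$ send $\SBim_n$ to $\SBim_{n-1,1}$, and
$\pi^-(X)\simeq\pi^+(\CL_nX)$ naturally in $X\in\KC$.
\end{corollary}

\begin{proof}
The objects of $\SBim_{n-1,1}$ are flat on each side and their elements commute
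with $x_n$, so $\pi^\pm$ commute with tensoring by them. For $s=s_{n-1}$ we
have $B_s(-1)=R[y]/\big((y-x_{n-1})(y-x_n)\big)$, where $y$ is the right action
of $x_n$. Hence $\pi^\pm(B_s)\cong R(\pm1)$. Choosing reduced words which
contain $s$ at most once, we get $\pi^\pm(F_w)\in\KC'$ for all $w$. By Lemma
\ref{lem:span}, for $M\in\SBim_n$ the bimodule $\pi^\pm(M)$ is a homotopy
retract of a complex in $\KC'$. It is then a summand of the degree zero term of
that complex, which proves the first claim.

The proof of Theorem \ref{thm:serre} applies word for word to $\KC'$ and
$\FT_{n-1}$. So for $A\in\KC'$ there are natural equivalences
\begin{align*}
\Homc(A,\pi^-(X))=\Homc(A,X)&\simeq\Homc(\FT_nX,A)^\vee
 =\Homc(\pi^+(\FT_nX),A)^\vee\\
&\simeq\Homc(\FT_{n-1}\pi^+(\CL_nX),A)^\vee\simeq\Homc(A,\pi^+(\CL_nX)).
\end{align*}
Now apply the Yoneda lemma in $\KC'$.
\end{proof}

\appendix
\section{Finite Coxeter groups}\label{app}

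Let $W$ be a finite Coxeter group, $V$ its complexified reflection
representation, and $R=\C[V]$. The definitions and facts of
\S\ref{sec:background} carry over \cite{De,Ro}. One now has
$R=R^s\oplus R^s\alpha_s$, where $\alpha_s$ is the simple root, and the
differential of $F_s\inv$ sends $1$ to
$\frac12(\alpha_s\otimes1+1\otimes\alpha_s)$. The proofs of Lemma
\ref{lem:span} and of Theorems \ref{thm:serre} and \ref{thm:half} remain valid,
provided that Lemma \ref{lem:vanish} is replaced by the next statement. It is a
case of a theorem of Libedinsky and Williamson \cite{LW}; we include a direct
proof.

\begin{lemma}
If $w\in W$ and $w\neq1$, then $\Homc(F_w,R)\simeq0$.
\end{lemma}

\begin{proof}
Write $h=\Homc(-,R)$. We use induction on $l=\ell(w)$. Call a complex
\emph{$m$-filtered} if it is an iterated extension of complexes $F_v(j)$ with
$\ell(v)\le m$, no cohomological shifts being allowed. The proof of Lemma
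\ref{lem:span} shows that if $X$ is $m$-filtered, then $XB_s$ is
$(m+1)$-filtered.

Let $w=r_1\cdots r_l$ be a reduced word and $M=B_{r_1}\cdots B_{r_l}$. The
projection $F_w\to M$ is a composite of $l$ maps, which replace the factors
$F_{r_i}$ by $B_{r_i}$ from right to left. Their cones
$F_{r_1\cdots r_{i-1}}B_{r_{i+1}}\cdots B_{r_l}(1)$ are $(l-1)$-filtered, and
hence so is the cone $C$ of $F_w\to M$. By induction, $h(C)$ is homotopy
equivalent to a free module $P$ in degree zero. Thus $h(F_w)$ is homotopy
equivalent to the cone of a module map $\varphi\colon P\to Q$, where $Q=h(M)$
is torsion-free. In particular, it is enough to show that $h(F_w)$ is acyclic.

Suppose first that $w$ is not a reflection, so that $w-1$ has rank at least two
on $V^*$. For $f\in V^*$, right multiplication by $f$ on $F_s$ is homotopic to
left multiplication by $s(f)$; the homotopy is
$1\mapsto1\otimes f-s(f)\otimes1$. Hence $f-w(f)$ annihilates the cohomology of
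$h(F_w)$. We obtain linearly independent $a,b\in V^*$ which annihilate the
kernel and the cokernel of $\varphi$. As $P$ is free, $\varphi$ is injective,
and we regard $P$ as a submodule of $Q$. For $q\in Q$, the elements $aq$ and
$bq$ of $P$ satisfy $b(aq)=a(bq)$. So $aq\in aP$, and $q\in P$. Thus $\varphi$
is an isomorphism.

Suppose now that $w$ is a reflection. If $w=s$ is simple, then $h(F_s)\simeq0$
because $\HH_0(B_s)\to R(1)$ is an isomorphism. Otherwise $w=sts$ with $s$
simple and $\ell(t)=l-2>0$. As complexes of vector spaces,
\[
h(F_w)\simeq h(F_sF_{ts})\simeq\Homc(F_{ts},F_s\inv)\simeq h(F_{ts}F_s).
\]
By \eqref{eq:step}, $F_{ts}F_s\in\ip{F_{ts}B_s,F_{ts}}\subset\ip{F_t,F_{ts}}$.
Both $t$ and $ts$ are nontrivial and shorter than $w$, so $h(F_{ts}F_s)$ is
acyclic by induction.
\end{proof}

\begin{thebibliography}{GHMN}

\bibitem[ARV]{ARV} P.~Achar, S.~Riche and C.~Vay, \emph{Mixed perverse sheaves
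on flag varieties for Coxeter groups}, Canad. J. Math. \textbf{72} (2020),
1--55.

\bibitem[BBM]{BBM} A.~Beilinson, R.~Bezrukavnikov and I.~Mirkovi\'c,
\emph{Tilting exercises}, Mosc. Math. J. \textbf{4} (2004), 547--557.

\bibitem[Bo]{Bo} A.~Bondal, \emph{Representations of associative algebras and
coherent sheaves}, Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem[BK]{BK} A.~Bondal and M.~Kapranov, \emph{Representable functors, Serre
functors, and mutations}, Math. USSR-Izv. \textbf{35} (1990), 519--541.

\bibitem[De]{De} M.~Demazure, \emph{Invariants sym\'etriques entiers des
groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973), 287--301.

\bibitem[EH]{EH} B.~Elias and M.~Hogancamp, \emph{Drinfeld centralizers and
Rouquier complexes}, arXiv:2412.20633.

\bibitem[EK]{EK} B.~Elias and D.~Krasner, \emph{Rouquier complexes are
functorial over braid cobordisms}, Homology Homotopy Appl. \textbf{12} (2010),
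109--146.

\bibitem[GHMN]{GHMN} E.~Gorsky, M.~Hogancamp, A.~Mellit and K.~Nakagane,
\emph{Serre duality for Khovanov-Rozansky homology}, Selecta Math. (N.S.)
\textbf{25} (2019); arXiv:1902.08281.

\bibitem[HL]{HL} Q.~P.~Ho and P.~Li, \emph{Relative Serre duality for Hecke
categories}, arXiv:2504.12798.

\bibitem[Ka]{Ka} T.~K\'alm\'an, \emph{Meridian twisting of closed braids and
the Homfly polynomial}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009),
649--660.

\bibitem[Kh]{Kh} M.~Khovanov, \emph{Triply-graded link homology and Hochschild
homology of Soergel bimodules}, Internat. J. Math. \textbf{18} (2007),
869--885.

\bibitem[KR]{KR} M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and
link homology II}, Geom. Topol. \textbf{12} (2008), 1387--1425.

\bibitem[Kr]{Kr} D.~Krasner, \emph{Integral HOMFLY-PT and $sl(n)$-link
homology}, Int. J. Math. Math. Sci. (2010); arXiv:0910.1790.

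\bibitem[LW]{LW} N.~Libedinsky and G.~Williamson, \emph{Standard objects in
2-braid groups}, Proc. London Math. Soc. (3) \textbf{109} (2014), 1264--1280.

\bibitem[MS]{MS} V.~Mazorchuk and C.~Stroppel, \emph{Projective-injective
modules, Serre functors and symmetric algebras}, J. Reine Angew. Math.
\textbf{616} (2008), 131--165.

\bibitem[Ro]{Ro} R.~Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and
braid groups}, Contemp. Math. \textbf{406} (2006), 137--167.

\bibitem[Sa]{Sa} C.~Sandvik, \emph{Relative Serre duality for Coxeter groups},
arXiv:2604.06084.

\end{thebibliography}

\end{document}
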